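\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Separation of analytic relations by Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ufootnote#1{\let\savedthfn\thefootnote\let\thefootnote\relax
\footnote{#1}\let\thefootnote\savedthfn\addtocounter{footnote}{-1}}

\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Bor}{{\it\Delta}^{1}_{1}}
\newcommand{\bS}{{\bf\Sigma}}
\newcommand{\bP}{{\bf\Pi}}
\newcommand{\bD}{{\bf\Delta}}
\newcommand{\bG}{{\bf\Gamma}}
\newcommand{\G}{{\cal G}}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\Eo}{\mathbb{E}_1}
\newcommand{\Gz}{\mathbb{G}_0}
\newcommand{\pot}{\mathrm{pot}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill{$\square$}\medskip}

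\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

\ufootnote{{\it 2020 Mathematics Subject Classification.}~Primary: 03E15, Secondary: 54H05}
\ufootnote{{\it Keywords and phrases.}~Borel coloring, Borel equivalence relation, Borel rectangle, dichotomy, hyperfinite, potential Borel class}

\noindent{\bf Abstract.} We study the $\Gz$-dichotomy when the vertices and the colors belong to quotients of Polish spaces. Among the Borel orbit spaces of Polish groups, it holds for exactly four sets of colors: $1$, $2$, $\omega$ and $2^\omega$. For all the others, including $2^\omega/\Ez$, colorability is $\bS^1_2$-complete. We also determine the Borel classes $\bG$ for which separation by a potentially $\bG$ equivalence relation satisfies a dichotomy. In the opposite direction, we prove an effective separation theorem for a cofinal family of Borel equivalence relations. In particular, Borel reducibility to any of them is coanalytic.

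\section{Introduction}

We follow [K] for classical descriptive set theory and [Mo] for the effective theory. The diagonal of a set $X$ is $\Delta(X)$. A set {\bf separates} $A$ from $B$ if it contains $A$ and does not meet $B$. Our starting point is the following pair of dichotomies, from [K-S-T] and [L1].

\begin{thm}\label{G0} (Kechris, Solecki, Todor\v cevi\'c) There is a Borel relation $\Gz$ on $2^\omega$ with the following property. An analytic relation $A$ on a Polish space $X$ has no countable Borel coloring if and only if $\Gz\subseteq(f\times f)^{-1}(A)$ for some continuous $f:2^\omega\to X$.\end{thm}

\begin{thm}\label{rect} (Lecomte) Let $A,B$ be disjoint analytic subsets of a product $X\times Y$ of Polish spaces. No countable union of Borel rectangles separates $A$ from $B$ if and only if there are continuous maps $f:2^\omega\to X$ and $g:2^\omega\to Y$ with $\Delta(2^\omega)\subseteq(f\times g)^{-1}(A)$ and $\Gz\subseteq(f\times g)^{-1}(B)$.\end{thm}

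One can try to extend these results by bounding the Borel class of the colorings and of the rectangles, as in [L-Z], [L3] and [G-L-T-Z]. One can also change the set of colors. There is a dichotomy for two colors (see [C-M-S-V]), and there is none for $n$ colors if $3\leq n<\omega$ (see [T-V]). We ask here what happens beyond countably many colors. On a Polish space the question is trivial, since the identity is a coloring. It becomes meaningful on the quotients of Polish spaces, which are the objects compared by Borel reducibility.\medskip

\noindent{\bf Notation.} A {\bf quotient graph} is a triple $\G=(X,E,G)$, where $X$ is a Polish space, $E$ is an analytic equivalence relation on $X$, and $G$ is a symmetric analytic relation on $X$ which is disjoint from $E$ and $E$-invariant in each variable. It is {\bf Borel} if $E$ and $G$ are. We write $(X,E,G)\leq(X',E',G')$ if there is a continuous $f:X\to X'$ with
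$$E\subseteq(f\times f)^{-1}(E')\quad\mbox{and}\quad G\subseteq(f\times f)^{-1}(G'),$$
and we write $\leq_B$ if $f$ is only required to be Borel.

Let $F$ be a Borel equivalence relation on a nonempty Polish space $Y$. An {\bf $F$-coloring} of $\G$ is a Borel map $f:X\to Y$ such that $(f\times f)^{-1}(F)$ separates $E$ from $G$. The relations of eventual equality on $2^\omega$ and on $(2^\omega)^\omega$ are denoted by $\Ez$ and $\Eo$.\medskip

An $F$-coloring colors a graph on $X/E$ with elements of $Y/F$. If $G=\neg E$, then it is just a Borel reduction of $E$ to $F$, and we write $E\leq_BF$ as usual. The problem of separating an analytic relation $A$ from another one by an equivalence relation can be put in this form, by letting $E$ be generated by $A$. We will see that Theorems \ref{G0} and \ref{rect} give the dichotomies for $F=\Delta(\omega)$ and $F=\Delta(2^\omega)$. By [H-K-Lo], the next case is $F=\Ez$.

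Let $\cal C$ be a class of quotient graphs which is closed downwards under $\leq_B$. A {\bf basis of obstructions} for $\cal C$ is a family of quotient graphs outside $\cal C$ such that each Borel quotient graph outside $\cal C$ is $\leq_B$-above one of them. We say that $\cal C$ is {\bf $\bS^1_2$-complete} if the sets $\{t\in\omega^\omega\mid\G_t\in{\cal C}\}$, where $(\G_t)$ is a Borel family of quotient graphs, are exactly the $\bS^1_2$ sets. Our first result applies to every Borel orbit equivalence relation of a Polish group, since $\Eo$ is not Borel reducible to such a relation (see Theorem 4.2 in [K-Lo]).

\begin{thm}\label{main} Let $F$ be a Borel equivalence relation. Assume that $\Eo\not\leq_BF$, or that $F$ is $\bS^0_2$. Exactly one of the following holds:\smallskip

(a) $F$ is Borel bireducible with $\Delta(1)$, $\Delta(2)$, $\Delta(\omega)$ or $\Delta(2^\omega)$, and there is a $\leq$-least quotient graph with no $F$-coloring,\smallskip

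(b) the class of quotient graphs with an $F$-coloring is $\bS^1_2$-complete, and has no countable basis of obstructions.\end{thm}

For $\Ez$, the vertices can be taken in the quotient by a countable relation.

\begin{thm}\label{countable} There is a countable Borel equivalence relation $E$ such that the class of quotient graphs $(X,E,G)$ with an $\Ez$-coloring is $\bS^1_2$-complete.\end{thm}

When $E$ is countable, $(X,E,\neg E)$ has an $\Ez$-coloring exactly when $E$ is hyperfinite (see [D-J-K]). It is a well-known open problem whether hyperfiniteness is coanalytic. Frisch, Shinko and Vidny\'anszky showed in [F-S-V] that it is $\bS^1_2$-complete if the increasing union problem has a negative answer. Theorem \ref{countable} does not settle these problems. It shows, with no hypothesis, that a dichotomy for hyperfiniteness cannot have a separation form, in contrast with the one for smoothness.\medskip

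We next fix the complexity of the separating relation instead of the set of colors. A relation on $X$ is $\pot(\bG)$ if it is in $\bG$ for the square of some finer Polish topology on $X$. By [L2], separation by a $\pot(\bP^0_\xi)$ {\it set} satisfies a dichotomy for every countable $\xi\geq1$. The situation for equivalence relations is as follows.

\begin{thm}\label{levels} Let $\bG$ be one of the classes $\bS^0_\xi$, $\bP^0_\xi$, $\bD^0_\xi$, where $1\leq\xi<\omega_1$. Let $\cal C$ be the class of quotient graphs $(X,E,G)$ such that a $\pot(\bG)$ equivalence relation separates $E$ from $G$.\smallskip

(a) If $\bG\subseteq\bP^0_2$, then there is a $\leq$-least quotient graph outside $\cal C$.\smallskip

(b) Otherwise, $\cal C$ is $\bS^1_2$-complete, and has no countable basis of obstructions.\end{thm}

Our last two results concern large sets of colors. First, a least example never exists above a certain point.

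\begin{thm}\label{large} There is a $\bS^0_4$ equivalence relation $\mathbb{F}$ such that, if $F$ is Borel and $\mathbb{F}\leq_BF$, then the class of quotient graphs with an $F$-coloring has no finite basis of obstructions.\end{thm}

This cannot be proved by a complexity argument, and the assumption in Theorem \ref{main} cannot be removed. Indeed, effective separation reappears cofinally often.

\begin{thm}\label{effective} Every Borel equivalence relation is Borel reducible to a Borel equivalence relation $F$ with the following property. For some real $p$ and all $q\geq_Tp$, each $\Ana(q)$ quotient graph on a recursively presented space which has an $F$-coloring has a $\Bor(q)$ one. Consequently, $F$-colorability and Borel reducibility to $F$ are coanalytic in the codes.\end{thm}

This should be compared with the theorem of Adams and Kechris that Borel reducibility, as a relation in two variables, is $\bS^1_2$-complete (see [A-K]). The proof iterates countable unions of rectangles along well-founded trees. This gives an ordinal rank which also characterizes the families of Borel equivalence relations having a Borel upper bound (Corollary \ref{bounded}). The Borel class does not give such a characterization, since Wang proved in [W] that the $\bS^0_2$ equivalence relations have no Borel upper bound.

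The closest earlier negative results are those of [K-Lo] and [C-L-M], where the obstruction is required to be an equivalence relation, that is, a quotient graph with $G=\neg E$. They do not exclude sparse obstructions such as those in Theorems \ref{G0} and \ref{rect}. We do not know whether a least example can exist for a non-smooth $F$ covered neither by Theorem \ref{main} nor by Theorem \ref{large}.\medskip

Section 2 contains the general tools. Section 3 deals with the relations which are not above $\Eo$, and with Theorem \ref{countable}. In Section 4, we prove Theorem \ref{levels} and finish the proof of Theorem \ref{main}. Theorems \ref{large} and \ref{effective} are proved in Sections 5 and 6.

\section{Preliminaries}

\subsection{Effective facts}

Let $X$ be a recursively presented Polish space. We use the following standard facts, and their relativizations (see [Mo], [H-M-S] and [H-K-Lo]).\medskip

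\noindent(F1) The {\bf Gandy-Harrington topology}, generated by the $\Ana$ sets, is a Baire topology finer than the usual one. The projections from $X^2$ to $X$ are continuous and open for the Gandy-Harrington topologies of these two spaces. Hence the preimages of meager sets are meager.\smallskip

\noindent(F2) If a property of $\Ana$ sets is $\Ca$ in the indices, then each $\Ana$ set with this property has a $\Bor$ superset with this property.\smallskip

\noindent(F3) The $\Bor$ sets and functions are coded by $\Ca$ sets of natural numbers, and natural numbers witnessing a $\Ca$ condition can be chosen by a partial function with $\Ca$ graph. A recursion in which such a choice is possible at each step therefore produces a $\Bor$ sequence. Moreover, if a $\Ana$ set is covered by a family of $\Bor$ sets which is $\Ca$ in the codes, then it is covered by a subfamily with a $\Bor$ set of codes.

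\begin{lem}\label{refl} (a) Let $E$ be a $\Ana$ equivalence relation, and let $\Phi$ be a property which is $\Ca$ in the indices and preserved by increasing countable unions. Any $E$-invariant $\Ana$ set $V$ satisfying $\Phi$ has an $E$-invariant $\Bor$ superset satisfying $\Phi$.\smallskip

(b) An analytic equivalence relation disjoint from an analytic relation $B$ is contained in a Borel equivalence relation disjoint from $B$.\end{lem}

\pf (a) We apply (F2) repeatedly to the property ``$[D]_E$ satisfies $\Phi$''. By (F3), we get a $\Bor$ sequence of sets with this property such that $V\subseteq D_0$ and $[D_n]_E\subseteq D_{n+1}$. Its union is suitable. For (b), we argue in the same way in $X^2$, replacing the saturation with the generated equivalence relation.\qed

\subsection{Complexity}

The classes in Theorems \ref{main}--\ref{levels} are at most $\bS^1_2$ on Borel families. Indeed, it is enough to quantify over codes for Borel functions and sets. For potential classes, recall that if $\bG$ is $\bS^0_\xi$ or $\bP^0_\xi$, then the $\pot(\bG)$ relations are the sets $(f\times f)^{-1}(R)$, with $f:X\to\omega^\omega$ Borel and $R\in\bG$. Moreover, $\pot(\bD^0_\xi)=\pot(\bS^0_\xi)\cap\pot(\bP^0_\xi)$. So only the lower bounds have to be proved.

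\begin{lem}\label{nobasis} A $\bS^1_2$-complete class $\cal C$ which is closed downwards under $\leq_B$ has no countable basis of obstructions.\end{lem}

\pf If $({\cal O}_j)_{j\in\omega}$ is such a basis and $(\G_t)$ is a Borel family, then $\G_t\notin{\cal C}$ is equivalent to the $\bS^1_2$ statement $\exists j~{\cal O}_j\leq_B\G_t$. Thus every $\bS^1_2$ set is $\bP^1_2$, which is false.\qed

Let $\Tr$ be the Polish space of nonempty trees on $\omega$. The rank of a node $s$ in $T$ is $\rk_T(s)$, with value $\infty$ if a branch goes through $s$, and $\rk(T):=\rk_T(\emptyset)$. The next lemma is a form of the diagonal argument of Todor\v cevi\'c and Vidny\'anszky (Theorem 1.6 in [T-V], see also [A-K]). We give a direct proof of the form that we need.

\begin{lem}\label{diag} Let $S\subseteq\omega^\omega$ be $\bS^1_2$, and let $P\subseteq\Tr\times\omega^\omega$ be a coanalytic set such that $T$ is ill-founded whenever $(T,c)\in P$. There is a Borel map $(t,c)\mapsto T_{t,c}$ from $(\omega^\omega)^2$ to $\Tr$ such that\smallskip

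(a) if $t\in S$, then there is a Borel map $d$ with $d(c)\in[T_{t,c}]$ for each $c$,\smallskip

(b) if $t\notin S$, then $(T_{t,c},c)\notin P$ for each $c$.\end{lem}

\pf We enumerate $\omega^{<\omega}$ injectively as $(s_i)_{i\in\omega}$, with $|s_i|\leq i$, and code a tree $T$ by $(\chi_T(s_i))_{i\in\omega}$. The normal form for coanalytic sets gives $V(T,c)\in\Tr$ which is well-founded exactly when $(T,c)\in P$. Its $n$th level depends only on $c|n$ and on the levels of $T$ below $n$. It also gives $R(t,y)\in\Tr$, whose $n$th level depends only on $t|n$ and $y|n$, such that $t\in S$ exactly when some $R(t,y)$ is well-founded.

If $V\in\Tr$, then let $\Theta(t,V)$ be the tree of the sequences $\big(y(i),\varphi(s_i)\big)_{i<n}$ such that, for $i,j<n$ with $s_i,s_j\in R(t,y)$,
$$\varphi(s_i)\in V,\qquad|\varphi(s_i)|=|s_i|,\qquad s_i\subseteq s_j\Rightarrow\varphi(s_i)\subseteq\varphi(s_j).$$
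We view it as a tree on $\omega$. A branch consists of a real $y$ and a monotone length-preserving map from $R(t,y)$ to $V$, so that $\rk(R(t,y))\leq\rk(V)$. The $n$th level of $\Theta(t,V)$ depends only on $t$ and on the levels of $V$ below $n$. So a recursion on the levels defines a Borel map with
$$T_{t,c}=\Theta(t,V_{t,c}),\mbox{ where }V_{t,c}:=V(T_{t,c},c).$$

If $(T_{t,c},c)\in P$, then $V_{t,c}$ is well-founded and $T_{t,c}$ has a branch. Thus some $R(t,y)$ is well-founded, of rank at most $\rk(V_{t,c})$. This proves (b).

Assume now that $t\in S$, and choose $y$ such that $R:=R(t,y)$ has the least possible rank. The previous paragraph shows that $\rk(V_{t,c})\geq\rk(R)$ for every $c$. We put $\varphi_c(\emptyset):=\emptyset$. If $sn\in R$, then we put $\varphi_c(sn):=\varphi_c(s)m$, where $m$ is least such that this is a node of $V_{t,c}$ of rank at least $\rk_R(sn)$. Outside $R$, we let $\varphi_c$ be $\emptyset$. Comparison with a fixed countable ordinal is Borel, so $c\mapsto(y,\varphi_c)$ is a Borel choice of branches.\qed

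The {\bf sum} of a Borel family $(X,E_c,G_c)_{c\in\omega^\omega}$ is the quotient graph on $\omega^\omega\times X$ obtained by putting $E_c$ and $G_c$ on $\{c\}\times X$, with no pair relating two different fibers.

\begin{cor}\label{crit} Let $(\G_T)_{T\in\Tr}$ be a Borel family of quotient graphs on $X$, and let $F\geq_B\Ez$ be a Borel equivalence relation on $Y$. Assume that\smallskip

(a) there is a Borel map $(d,x)\mapsto f_d(x)$ such that $f_d$ is an $\Ez$-coloring of $\G_T$ whenever $d\in[T]$,\smallskip

(b) $\G_T$ has no $F$-coloring if $T$ is well-founded.\smallskip

\noindent Then $F$-colorability is $\bS^1_2$-complete, and this is witnessed by sums of the $\G_T$'s.\end{cor}

\pf Let $(T,c)\in P$ mean that $c$ codes a Borel map $f:\omega^\omega\times X\to Y$ and that $f(c,\cdot)$ is an $F$-coloring of $\G_T$. Given $S\in\bS^1_2$, we apply Lemma \ref{diag} and consider the sum of $(\G_{T_{t,c}})_c$. If $t\in S$, then $(c,x)\mapsto f_{d(c)}(x)$ is an $\Ez$-coloring of this sum. If $c$ codes an $F$-coloring of the sum, then $(T_{t,c},c)\in P$, so that $t\in S$.\qed

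\subsection{Generic translations}

If $N$ is a countably infinite set, then we identify $2^N$ with the compact group of subsets of $N$, and write $+$ for the symmetric difference. If $R$ is a Borel equivalence relation on $2^N$, then we set
$$J(R):=\{a\in2^N\mid(x,x+a)\in R\mbox{ for comeager many }x\}.$$
This is a subgroup, since $R$ is transitive and the translations are homeomorphisms.

\begin{lem}\label{group} If $R$ is $\pot(\bP^0_\xi)$, then $J(R)$ is $\bP^0_\xi$. If $R$ is $\pot(\bS^0_\xi)$ and relates any two sets with finite difference, then $J(R)$ is $\bS^0_\xi$.\end{lem}

\pf A finer Polish topology agrees with the usual one on a dense $G_\delta$ set $D$ (see 8.38 in [K]). So $R$ agrees on $D^2$ with a set $R'$ which is in the relevant class for the usual topology, and we may replace $R$ with $R'$ in the definition of $J(R)$. The quantifier ``for comeager many'' preserves $\bP^0_\xi$, and the quantifier ``for non-meager many'' preserves $\bS^0_\xi$ (see 22.22 in [K]). Under the second assumption, these two quantifiers define the same set, because $\{x\mid(x,x+a)\in R\}$ is invariant under finite changes.\qed

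\section{Equivalence relations which are not above $\Eo$}

\noindent{\bf (A) The smooth case}

\begin{lem}\label{smooth} If $F$ is $\Delta(1)$, $\Delta(2)$, $\Delta(\omega)$ or $\Delta(2^\omega)$, then there is a $\leq$-least quotient graph with no $F$-coloring.\end{lem}

\pf Let $\G=(X,E,G)$ be a quotient graph. For $\Delta(1)$, the least example is a single edge.\smallskip

\noindent$\bullet$ By [C-M-S-V], there is a Borel graph $\mathbb{L}_0$ on a Polish space which has a continuous homomorphism into $G$ exactly when $G$ has no Borel $2$-coloring. We equip it with equality. It remains to see that a Borel $2$-coloring $c$ of $G$ can be made $E$-invariant. Two $E$-related points of $D:=\proj_0[G]$ have a common neighbor, and thus the same color. So the analytic sets $D\cap c^{-1}(0)$ and $D\cap c^{-1}(1)$ are invariant, and Lemma \ref{refl} separates them by an invariant Borel set.\smallskip

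\noindent$\bullet$ For $\Delta(\omega)$, we use equality and the symmetrization of $\Gz$. If $G$ has a countable Borel coloring, then the saturations of the color classes are $G$-independent. By Lemma \ref{refl}, they are contained in invariant independent Borel sets, which gives a $\Delta(\omega)$-coloring of $\G$. We conclude with Theorem \ref{G0}.\smallskip

\noindent$\bullet$ For $\Delta(2^\omega)$, let $\mathbb{E}$ be the equivalence relation on $2\times2^\omega$ generated by the pairs $\big((0,\alpha),(1,\beta)\big)$ with $(\alpha,\beta)\in\Gz$. Let $\mathbb{G}$ be the least symmetric $\mathbb{E}$-invariant relation containing the pairs $\big((0,\alpha),(1,\alpha)\big)$. We apply Theorem \ref{rect} to $A:=G$ and $B:=E$. If $\bigcup_nU_n\times V_n$ separates $G$ from $E$, then Lemma \ref{refl} gives invariant Borel sets $D_n$ separating $U_n$ from $V_n$, and $x\mapsto(\chi_{D_n}(x))_n$ is a $\Delta(2^\omega)$-coloring. If there is no such union, then $f$ and $g$ together give a continuous map sending $\mathbb{E}$ into $E$ and $\mathbb{G}$ into $G$.

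The second case occurs for $(2^\omega,\Ez,\neg\Ez)$, so $\mathbb{E}$ and $\mathbb{G}$ are disjoint. If $h$ were a $\Delta(2^\omega)$-coloring of $(2\times2^\omega,\mathbb{E},\mathbb{G})$, then $\{(\alpha,\beta)\mid h(0,\alpha)\neq h(1,\beta)\}$ would be a countable union of Borel rectangles separating $\Delta(2^\omega)$ from $\Gz$. This contradicts Theorem \ref{rect}.\qed

By Silver's theorem (see [S]), any other smooth relation is bireducible with $\Delta(n)$ for some $3\leq n<\omega$. By [T-V], the closed subgraphs of the shift graph with finite Borel chromatic number form a $\bS^1_2$-complete set, and all of them have a Borel $3$-coloring. With Lemma \ref{nobasis}, this proves Theorem \ref{main} for smooth $F$.\bigskip

\noindent{\bf (B) The non-smooth case}\medskip

As in [T-V] and [F-S-V], we use non-dominating sets, but we apply them to the edges. Let $X:=(2^\omega)^\omega$. For $u\in X$ and $n,k\in\omega$, we consider the finite array
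$$w(u,n,k):=(u_m|k)_{n\leq m<n+k}.$$
If $(u,v)\notin\Eo$, then we can define $\delta_{u,v}\in\omega^\omega$ by
$$\delta_{u,v}(n):=\min\{k\mid w(u,n,k)\neq w(v,n,k)\}.$$
We write $\leq^*$ for eventual domination, and put
$$G_T:=\{(u,v)\notin\Eo\mid\forall d\in[T]~~d\not\leq^*\delta_{u,v}\}.$$

\begin{lem}\label{Eone} Let $E\subseteq\Eo$ be a Borel equivalence relation. Then $(X,E,G_T)_{T\in\Tr}$ is a Borel family of quotient graphs satisfying (a) in Corollary \ref{crit}. Moreover, $G_T=\neg\Eo$ if $T$ is well-founded.\end{lem}

\pf By K\"onig's lemma, some $d\in[T]$ satisfies $d\leq^*\delta$ exactly when
$$\exists m~\forall n~\exists s\in T\cap\omega^n~\forall i<n~~s(i)\leq\delta(i)+m.$$
So the family is Borel. Replacing $u$ or $v$ with an $\Eo$-related point changes only finitely many values of $\delta_{u,v}$, so the symmetric relation $G_T$ is invariant.

Let $f_d(u)$ be the graph of the function $n\mapsto w\big(u,n,d(n)\big)$. It is a subset of a fixed countable set, and we view it as a point of $2^\omega$. If $(u,v)\in\Eo$, then $f_d(u)$ and $f_d(v)$ have finite difference. If $(u,v)\in G_T$ and $d\in[T]$, then $d(n)>\delta_{u,v}(n)$ for infinitely many $n$, so their difference is infinite. The last assertion is immediate.\qed

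\noindent{\bf Proof of Theorem \ref{main} when $\Eo\not\leq_BF$.} We may assume that $F$ is not smooth, so that $\Ez\leq_BF$ by [H-K-Lo]. We take $E:=\Eo$ in Lemma \ref{Eone}. If $T$ is well-founded, then an $F$-coloring of $(X,\Eo,G_T)$ would reduce $\Eo$ to $F$. Corollary \ref{crit} and Lemma \ref{nobasis} apply.\qed

\noindent{\bf Proof of Theorem \ref{countable}.} We identify $2^\omega$ with the compact group $K:=SL_3(\mathbb{Z}_2)$ over the $2$-adic integers. Its subgroup $\Lambda:=SL_3(\mathbb{Z})$ is dense, so it acts ergodically by left translation. As $\Lambda$ has property (T), each Borel map from $K$ to $2^\omega$ sending $\Lambda$-orbits into $\Ez$-classes sends a conull set into a single $\Ez$-class (see Appendix A in [Hj-K]).

Let $E\subseteq\Eo$ be induced by the left translation action of $\bigoplus_n\Lambda$ on $X=K^\omega$. The sums in Corollary \ref{crit} then all have the same countable equivalence relation $\Delta(\omega^\omega)\times E$. So it is enough to prove that $(X,E,\neg\Eo)$ has no $\Ez$-coloring.

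Let $f:X\to2^\omega$ be a Borel map sending $E$ into $\Ez$, and let $\mu$ be the Haar probability measure on $X$. For $g\in K$, let $g^{(n)}\in X$ have $g$ as $n$th coordinate and the identity elsewhere. When the other coordinates are fixed, $u_n\mapsto f(u)$ takes countably many values on a conull set. The continuity of translation in the measure algebra, Fubini's theorem and dominated convergence give
$$\lim_{g\to1}~\mu\big(\{u\mid f(g^{(n)}u)\neq f(u)\}\big)=0.$$
We choose $g_n\neq1$ for which this measure is less than $2^{-n-2}$, and put $h_n:=(g_0,\ldots,g_{n-1},1,1,\ldots)$. On a set of measure at least $1/2$, we have $f(h_nu)=f(u)$ for every $n$. The sequence $(h_n)$ tends to $h:=(g_n)_n$, so $f(h_n\,\cdot)$ tends to $f(h\,\cdot)$ in measure. Hence $f(hu)=f(u)$ for some $u$. As $(u,hu)\notin\Eo$, the map $f$ is not a coloring.\qed

\section{Potentially $\bS^0_\xi$ or $\bP^0_\xi$ equivalence relations}

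Fix $2\leq\xi<\omega_1$, a set $Z\in\bS^0_\xi(2^\omega)\setminus\bP^0_\xi$, and a partition $(Z_n)_{n\in\omega}$ of $Z$ into $\bD^0_\xi$ sets. We work in the group $2^N$, where $N:=\omega^{<\omega}\times(\omega\sqcup2^{<\omega})$. For $s\in\omega^{<\omega}$, $n\in\omega$ and $z\in2^\omega$, we define
$$b_s:=\{s\}\times\omega,\qquad b_{s,n}:=\sum_{m<n}b_{sm},\qquad a_s(z):=\{s\}\times\{z|k\mid k\in\omega\},$$
$$e_s(z):=\left\{\begin{array}{ll}b_{s,n}&\mbox{if }z\in Z_n,\\ b_s&\mbox{if }z\notin Z.\end{array}\right.$$
Let $L$ be the subgroup generated by the finite sets, the $b_s$'s and the $a_s(z)$'s. The $b_s$'s and $a_s(z)$'s are infinite and pairwise almost disjoint. So each element of $L$ is, in a unique way, the sum of a finite set and of finitely many of them. This decomposition is a Borel function, by the Lusin-Souslin theorem.

For $T\in\Tr$, let $I_T$ be the subgroup generated by the finite sets, the $b_s$'s with $s\notin T$, and all the sets $a_s(z)+e_s(z)$. The decomposition shows that $b_\emptyset\notin I_T$, and that the relation $a\in I_T$ is Borel in $(T,a)$. We thus get a Borel family of quotient graphs
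$$\G_T:=\big(2^N,~\{(x,y)\mid x+y\in I_T\},~\{(x,y)\mid x+y\in b_\emptyset+I_T\}\big).$$
The next two lemmas show that the subgroups of class $\xi$ separating $I_T$ from $\{b_\emptyset\}$ and the branches of $T$ produce each other.

For $d\in\omega^\omega$, let $v_d:L\to\mathbb{Z}/2\mathbb{Z}$ be the homomorphism which vanishes on the finite sets and satisfies
$$v_d(b_s)=1\Leftrightarrow s\subseteq d,\qquad v_d\big(a_s(z)\big)=v_d\big(e_s(z)\big).$$
Note that $v_d(b_{s,n})=v_d(b_s)$ if $n>d(|s|)$.

\begin{lem}\label{yes} The set $\{(d,a)\in\omega^\omega\times L\mid v_d(a)=0\}$ is $\bS^0_\xi$ in $\omega^\omega\times2^N$, and it is $\bD^0_\xi$ if $\xi\geq3$. If $d\in[T]$, then $v_d$ vanishes on $I_T$ and $v_d(b_\emptyset)=1$.\end{lem}

\pf The map $z\mapsto v_d(a_s(z))$ depends only on $d|(|s|+1)$. It is constant on each $Z_n$, and equal to $v_d(b_s)$ outside finitely many of these sets. So it is $\bD^0_\xi$-measurable.

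The group $L$ is the union of countably many compact sets
$$\Big\{b+\sum_{i<r}a_{s_i}(z_i)~\Big|~\forall i<r~~z_i\in C_i\Big\},$$
where $b$ is a finite sum of finite sets and of $b_s$'s, the $C_i$'s are clopen, and the sets $\{s_i\}\times C_i$ are pairwise disjoint. On such a set, the $z_i$'s are continuous functions of the sum. Hence both $\{(d,a)\mid v_d(a)=0\}$ and $\{(d,a)\mid v_d(a)=1\}$ are $\bS^0_\xi$. They partition the $\bS^0_2$ set $\omega^\omega\times L$, so they are also $\bP^0_\xi$ if $\xi\geq3$. The last assertion can be read on the generators.\qed

\begin{lem}\label{no} Let $J\supseteq I_T$ be a subgroup of $2^N$ which is $\bS^0_\xi$ or $\bP^0_\xi$. If $b_s\notin J$, then $s\in T$ and $b_{sm}\notin J$ for some $m$.\end{lem}

\pf The definition of $I_T$ gives $s\in T$. If $J$ contains all the $b_{sm}$'s, then it contains all the $b_{s,n}$'s. As $a_s(z)+e_s(z)\in J$, we get
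$$Z=\{z\mid a_s(z)\in J\}=\{z\mid a_s(z)+b_s\notin J\}.$$
Since $a_s$ is continuous, one of these two descriptions shows that $Z$ is $\bP^0_\xi$, a contradiction.\qed

\noindent{\bf Proof of Theorem \ref{levels}.} (a) If $\bG\subseteq\bS^0_1$, then the $\pot(\bG)$ equivalence relations are the Borel ones with countably many classes. If $\bP^0_1\subseteq\bG\subseteq\bP^0_2$, then they are the smooth ones, by [H-K-Lo]. Lemma \ref{smooth} applies in both cases.\medskip

\noindent(b) Here $\xi\geq3$ or $\bG=\bS^0_2$. Let $(T,c)\in P$ mean that $c$ codes a Borel map $g:\omega^\omega\to\omega^\omega$ with $g(c)\in[T]$. Given $S\in\bS^1_2$, we apply Lemma \ref{diag}, and call ${\cal H}_t$ the sum of $(\G_{T_{t,c}})_c$.

Assume that $t\in S$. We refine the topology of $\omega^\omega$ so that $c\mapsto d(c)$ becomes continuous. By Lemma \ref{yes}, the equivalence relation
$$\big\{\big((c,x),(c,y)\big)\mid x+y\in\ker v_{d(c)}\big\}$$
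is then in $\bG$, and witnesses that ${\cal H}_t\in{\cal C}$.

Conversely, let $R$ witness that ${\cal H}_t\in{\cal C}$, and let $R_c$ be the relation it induces on the fiber of $c$. The group $J_c:=J(R_c)$ contains $I_{T_{t,c}}$ and not $b_\emptyset$. It is $\bS^0_\xi$ or $\bP^0_\xi$, by Lemma \ref{group}. Lemma \ref{no} allows us to define $g(c)\in[T_{t,c}]$ recursively, by letting $g(c)(n)$ be the least $m$ with $b_{(g(c)|n)m}\notin J_c$. The relation $a\in J_c$ is Borel in $(c,a)$ (see 16.1 in [K]), so $g$ is Borel. If $c$ codes $g$, then $(T_{t,c},c)\in P$, and therefore $t\in S$. We conclude with Lemma \ref{nobasis}.\qed

\noindent{\bf Proof of Theorem \ref{main} when $F$ is $\bS^0_2$.} We may again assume that $\Ez\leq_BF$. We take $\xi:=2$, and let $Z$ be the set of eventually zero sequences. For $u\in Z\cup2^{<\omega}$, let $n(u)$ be least such that $u$ vanishes from $n(u)$ on, and put $Z_n:=\{z\in Z\mid n(z)=n\}$. By Lemmas \ref{group} and \ref{no}, $\G_T$ has no $F$-coloring if $T$ is well-founded. It remains to check (a) in Corollary \ref{crit}. We define, modulo $2$,
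$$f_d(x)(k):=\sum_{s\subseteq d|k}\Big(x(s,k)+\sum_{u\in2^k}v_d(b_{s,n(u)})\,x(s,u)\Big).$$
We claim that $f_d(a)(k)=v_d(a)$ for $a\in L$ and $k$ large enough. As $f_d$ is additive, it is enough to consider the generators. The claim is clear for the finite sets and the $b_s$'s. If $k\geq|s|$, then $f_d(a_s(z))(k)=v_d(b_{s,n(z|k)})$. Now $n(z|k)$ is eventually $n$ if $z\in Z_n$, and tends to infinity if $z\notin Z$. In both cases the value is eventually $v_d(e_s(z))$, as required. By Lemma \ref{yes}, $f_d$ is an $\Ez$-coloring of $\G_T$ if $d\in[T]$.\qed

\section{Large equivalence relations}

For $k\geq1$ and $j\in\omega$, let $Q_{k,j}$ be the set of functions from the binary sequences of length $j$ to $\{0,\ldots,k\}$. We form the disjoint unions $Q_k:=\bigsqcup_jQ_{k,j}$ and $Q:=\bigsqcup_kQ_k$. For $p\in Q_{k,j}$, we put
$$N_p:=\{q\in Q_{k,j}\mid\exists u\in2^j~~q(u)=p(u)\}.$$
If $a\subseteq Q$, then $\varphi_{k,j}(a)$ is the least number of sets $N_p$ needed to cover $a\cap Q_{k,j}$. This function is monotone and subadditive, and $\varphi_{k,j}(Q_k)=k+1$. Indeed, the $k+1$ constant functions give a cover, and for any $k$ functions there is one which differs from all of them at every point. We define a $\bS^0_4$ equivalence relation on $2^Q$ by
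$$x~\mathbb{F}~y\Leftrightarrow\sup_k~\limsup_j~\varphi_{k,j}(x+y)<\infty.$$

\begin{lem}\label{Gk} Let $F$ be a Borel equivalence relation, and $k\geq1$. There is a Borel quotient graph $\G_k=(2^{Q_k},E_k,G_k)$ with no $F$-coloring, such that $\limsup_j\varphi_{k,j}(x+y)$ is at most $1$ on $E_k$ and at least $k$ on $G_k$.\end{lem}

\pf Say that $F$ is $\bP^0_\xi$. Let $U^0,\ldots,U^k\subseteq2^\omega\times2^\omega$ be Borel sets such that each $(k+1)$-tuple of $\bP^0_\xi$ subsets of $2^\omega$ has the form $(U^i_z)_{i\leq k}$. Let $\gamma(z)$ be the least $i$ with $z\notin U^i_z$, or $0$ if there is none. Then $\gamma$ is Borel, and
$$(*)\qquad\mbox{if }P_i\in\bP^0_\xi\mbox{ contains }\gamma^{-1}(i)\mbox{ for each }i\leq k\mbox{, then }\bigcap_{i\leq k}P_i\neq\emptyset.$$
Indeed, if $(P_i)=(U^i_z)$, then $z\in U^{\gamma(z)}_z$, which forces $z$ to be in all the $P_i$'s.

We put $a_i(z):=\bigcup_j\{q\in Q_{k,j}\mid q(z|j)=i\}$. The maps $a_i$ are continuous, and $(a_i(z))_{i\leq k}$ is a partition of $Q_k$. Let $I$ be the subgroup generated by the sets $a_{\gamma(z)}(z)$. Consider the sum $a$ of the generators associated with distinct points $z_1,\ldots,z_r$, where $r\geq1$. If the $z_l|j$'s are distinct, then $a\cap Q_{k,j}$ is nonempty, and it is contained in $N_p$ for any $p$ with $p(z_l|j)=\gamma(z_l)$ for all $l$. So the generators are independent, $I$ is Borel, and $\limsup_j\varphi_{k,j}\leq1$ on $I$. Let $E_k$ and $G_k$ be defined by $x+y\in I$ and $x+y\in Q_k+I$ respectively. They are disjoint since $Q_k\notin I$, and the estimate on $G_k$ follows from subadditivity.

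If $f$ is an $F$-coloring, then $J:=J\big((f\times f)^{-1}(F)\big)$ contains $I$ and not $Q_k$, and it is $\bP^0_\xi$ by Lemma \ref{group}. Applying $(*)$ to $P_i:=a_i^{-1}(J)$, we get $z$ such that all the $a_i(z)$'s are in $J$. Their sum is $Q_k$, a contradiction.\qed

\noindent{\bf Proof of Theorem \ref{large}.} If there is a finite basis, then one of its members $\cal O$ satisfies ${\cal O}\leq_B\G_k$ for each $k$ in some infinite set $M$. Let $f_k$ be a witness. By Lemma \ref{Gk}, $x\mapsto\bigcup_{k\in M}f_k(x)$ is an $\mathbb{F}$-coloring of $\cal O$. So $\cal O$ has an $F$-coloring, which is impossible.\qed

\section{Iterated unions of rectangles}

A quotient graph has no cycle made of one pair in $G$ followed by $k$ pairs in $E$. We measure how hard this is to certify. Think of $k+1$ players, each holding one pair, who announce natural numbers until it is visible that two consecutive pairs do not meet. This is modelled on the communication games of Karchmer and Wigderson (see [Ka-W]). In this section, $k\geq1$ and the indices $i,j\leq k$ are read modulo $k+1$.

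\begin{defi} A {\bf $k$-box} is a tuple $S=(S_j)_{j\leq k}$ of analytic subsets of $X^2$. It is {\bf broken at $i$} if $\proj_1[S_i]\cap\proj_0[S_{i+1}]=\emptyset$.\smallskip

\noindent$\bullet$ A {\bf $k$-scheme} is a pair $\sigma=(\tau,\iota)$, where $\tau\in\Tr$ is well-founded and contains all the immediate successors of its nonterminal nodes, and $\iota:\tau\to\{0,\ldots,k\}$. Its rank is $\rk(\tau)$.\smallskip

\noindent$\bullet$ A {\bf $k$-protocol} for $\G=(X,E,G)$ is a $k$-scheme together with $k$-boxes $(S^s)_{s\in\tau}$ such that\smallskip

(a) $S^\emptyset=(G,E,\ldots,E)$,\smallskip

(b) if $s$ is not terminal, then $S^s_{\iota(s)}=\bigcup_nS^{sn}_{\iota(s)}$, and $S^{sn}_j=S^s_j$ for $j\neq\iota(s)$,\smallskip

(c) if $s$ is terminal, then $S^s$ is broken at $\iota(s)$.\smallskip

\noindent$\bullet$ We say that $\G$ has {\bf rank at most $\rho$} if it has a $k$-protocol of rank at most $\rho$ for each $k$. This holds {\bf effectively} if moreover the boxes are $\Ana$, and the schemes and indices for the boxes are $\Bor$, uniformly in $k$.\end{defi}

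For instance, if $\bigcup_nU_n\times V_n$ separates $G$ from $E$, then there is a $1$-protocol of rank $2$. Player $0$ announces a rectangle $U_n\times V_n$ containing his pair, and player $1$ says whether her first point is in $V_n$.\bigskip

\noindent{\bf (A) From protocols to colorings}

\begin{lem}\label{univ} For each $\rho<\omega_1$, there is a Borel equivalence relation $H_\rho$ on $2^\omega$ such that each quotient graph of rank at most $\rho$ has an $H_\rho$-coloring. If the bound holds effectively, then the coloring can be taken $\Bor$.\end{lem}

\pf Given a $k$-scheme $\sigma=(\tau,\iota)$, we define relations $W^s_j(\sigma)$ on $2^{\omega^{<\omega}}$, by recursion on $s\in\tau$. If $s$ is terminal, then
$$(u,v)\in W^s_j(\sigma)\Leftrightarrow\big(j=\iota(s)\Rightarrow v(s)=1\big)\wedge\big(j=\iota(s)+1\Rightarrow u(s)=0\big).$$
Otherwise, $W^s_j(\sigma)$ is $\bigcup_nW^{sn}_j(\sigma)$ if $j=\iota(s)$, and $\bigcap_nW^{sn}_j(\sigma)$ if $j\neq\iota(s)$. We claim that
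$$(**)\qquad\mbox{no }(u_j)_{j\leq k}\mbox{ satisfies }(u_j,u_{j+1})\in W^s_j(\sigma)\mbox{ for all }j\leq k.$$
At a terminal node, $u_{\iota(s)+1}(s)$ would be both $0$ and $1$. At another node, a counterexample would also be one at some immediate successor. So $(**)$ follows from well-foundedness.

Let $Y$ be the set of sequences $y=(\sigma_k,u^k)_{k\geq1}$, where $\sigma_k$ is a $k$-scheme of rank at most $\rho$ and $u^k\in2^{\omega^{<\omega}}$. We identify it, by a recursive coding, with a Borel subset of $2^\omega$. Since the ranks are bounded, the relation $(u,v)\in W^\emptyset_j(\sigma)$ is Borel in $(\sigma,u,v)$. We define Borel relations $A,B$ on $Y$, which hold only between points $y=(\sigma_k,u^k)$ and $y'=(\sigma_k,v^k)$ with the same schemes:
$$\begin{array}{l}
(y,y')\in A\Leftrightarrow\forall k~\forall j\in\{1,\ldots,k\}~~(u^k,v^k),(v^k,u^k)\in W^\emptyset_j(\sigma_k),\\[4pt]
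(y,y')\in B\Leftrightarrow y\neq y'\wedge\forall k~~(u^k,v^k)\in W^\emptyset_0(\sigma_k).
\end{array}$$
If the two points of a pair in $B$ were joined by an $A$-path with $k\geq1$ steps, then the $k$th coordinates would contradict $(**)$. So the analytic equivalence relation generated by $A$ on $2^\omega$ is disjoint from $B$. Lemma \ref{refl} extends it to a Borel equivalence relation $H_\rho$ disjoint from $B$.

Now fix protocols for $\G$ of rank at most $\rho$, with schemes $\sigma_k$. For a terminal node $s$ of the $k$th protocol, we choose a Borel set $D_{k,s}$ separating $\proj_1[S^s_{\iota(s)}]$ from $\proj_0[S^s_{\iota(s)+1}]$. We put $D_{k,s}:=\emptyset$ for the other $s\in\omega^{<\omega}$, and
$$h_k(x):=\big(\chi_{D_{k,s}}(x)\big)_s,\qquad h(x):=\big(\sigma_k,h_k(x)\big)_{k\geq1}.$$
By induction from the terminal nodes, $(h_k\times h_k)[S^s_j]\subseteq W^s_j(\sigma_k)$. Thus $h$ sends $E$ into $A$. If $(x,x')\in G$, then $h(x)\neq h(x')$, by $(**)$ for $k=1$ and since $(x,x)\in E$. Thus $h$ sends $G$ into $B$, and it is an $H_\rho$-coloring. In the effective case, $\Ana$ separation and (F3) allow us to take $(D_{k,s})$ in $\Bor$, so that $h$ is $\Bor$.\qed

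\noindent{\bf (B) From colorings to protocols}\medskip

A Borel map $f$ is a {\bf generic $F$-coloring} of a $\Ana$ quotient graph if the sets $E\setminus(f\times f)^{-1}(F)$ and $G\cap(f\times f)^{-1}(F)$ are meager. From now on, category refers to the Gandy-Harrington topologies. We stress that $f$ is not assumed to be $\Bor$. The use of this topology to remove a parameter goes back to [Lo]; see [Th] for many other applications.

\begin{lem}\label{rank} For each Borel equivalence relation $F$ on $2^\omega$, there is $\rho(F)<\omega_1$ such that the following holds relative to any real $q$ with $\rho(F)<\omega_1^q$. Each $\Ana$ quotient graph with a generic $F$-coloring has rank at most $\rho(F)$ effectively.\end{lem}

\pf Let $U_0,U_1$ be nonempty trees on $2\times2\times\omega$ such that $[U_0]$ projects injectively onto $\neg F$, and $[U_1]$ projects injectively onto $F$ (see 13.7 in [K]). We put $U_j:=U_1$ for $j>1$.

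Fix $k$. A {\it position} is a tuple $\pi=(\pi_j)_{j\leq k}$ of nodes $\pi_j=(a_j,b_j,c_j)\in U_j$ of the same length. It is {\it coherent} if $b_j=a_{j+1}$ for each $j$. An infinite increasing sequence of coherent positions would give a cycle with one pair outside $F$ and $k$ pairs in $F$, so there is none. We can therefore put $r(\pi):=0$ if $\pi$ is not coherent, and otherwise
$$r(\pi):=\sup\{r(\pi')\mid\pi'\mbox{ is an immediate extension of }\pi\}+1.$$
Let $\rho(F)$ be the supremum, over $k$, of the value of $\omega\cdot r$ at the empty position.

We omit $q$ from the notation. We write $S[i,D]$ for the box obtained from $S$ by replacing $S_i$ with $S_i\cap D$. For $\alpha\leq\rho(F)$, we define a class ${\cal B}_\alpha$ of $\Ana$ $k$-boxes. A box $S$ is in ${\cal B}_\alpha$ if it is broken, or if there is $i$ such that $S_i$ is covered by the $\Bor$ sets $D$ with $S[i,D]\in\bigcup_{\beta<\alpha}{\cal B}_\beta$. These classes increase with $\alpha$. By effective transfinite recursion, the relation $S\in{\cal B}_\alpha$ is $\Ca$ in $k$, indices for $S$, and a notation for $\alpha$.\medskip

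\noindent{\bf Claim 1.} {\it Let $\beta<\rho(F)$. Assume that each nonempty $\Ana$ subset of $S_i$ has a nonempty $\Ana$ subset $V$ with $S[i,V]\in{\cal B}_\beta$. Then $S\in{\cal B}_{\beta+1}$.}\medskip

The union of the $\Bor$ sets $D$ with $S[i,D]\in{\cal B}_\beta$ is $\Ca$. If it does not cover $S_i$, then we can find $V$ as above in the remainder. By (F2), $V$ is contained in one of these sets $D$, a contradiction.\hfill{$\diamond$}\medskip

Let $f$ be a generic $F$-coloring. Let $w_j(x,y)$ be the branch of $U_j$ above $\big(f(x),f(y)\big)$, when it exists. This is a Borel partial function. A $\Ana$ box $S$ {\it forces} $\pi$ if, for each $j$, $w_j$ is defined and extends $\pi_j$ on a comeager subset of $S_j$. This is preserved when the $S_j$'s are replaced with $\Ana$ subsets. The box $(G,E,\ldots,E)$ forces the empty position.\medskip

\noindent{\bf Claim 2.} {\it If $S$ forces $\pi$, then $S\in{\cal B}_{\omega\cdot r(\pi)}$.}\medskip

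We argue by induction on $r(\pi)$. Let $n$ be the length of $\pi$. If $r(\pi)=0$, then $b_j\neq a_{j+1}$ for some $j$, and we check that $S$ is broken at $j$. Otherwise, $\proj_1[S_j]\cap\proj_0[S_{j+1}]$ has a nonempty $\Ana$ subset $V$ such that $f(x)|n$ has a fixed value $a$ for comeager many $x\in V$. The sets $S_j\cap(X\times V)$ and $S_{j+1}\cap(V\times X)$ are nonempty and open. By (F1), the first one gives $b_j=a$ and the second one gives $a_{j+1}=a$, a contradiction.

Assume now that $r(\pi)=\gamma+1$. Say that $S$ {\it decides} $j$ if $w_j|(n+1)$ is constant on a comeager subset of $S_j$. We show, by downward induction on $i\leq k+1$, that a box which forces $\pi$ and decides all $j<i$ is in ${\cal B}_{\omega\cdot\gamma+(k+1-i)}$. A box with an empty side is broken, so we may assume that there is no such side. If $i=k+1$, then the box forces an immediate extension $\pi'$ of $\pi$, and $r(\pi')\leq\gamma$. If $i\leq k$, then each nonempty $\Ana$ subset of $S_i$ has a nonempty $\Ana$ subset $V$ such that $S[i,V]$ decides $i$, by the Baire property of $w_i$. So Claim 1 applies. The case $i=0$ proves the claim.\hfill{$\diamond$}\medskip

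Thus $(G,E,\ldots,E)\in{\cal B}_{\rho(F)}$ for each $k$. If $S\in{\cal B}_\alpha$, then either $S$ is broken at some $i$, or, by (F3), there are $i$ and a $\Bor$ sequence $(D_n,\beta_n)_n$ with
$$S_i\subseteq\bigcup_nD_n,\qquad\beta_n<\alpha,\qquad S[i,D_n]\in{\cal B}_{\beta_n}.$$
These conditions are $\Ca$ in the codes. Starting from $(G,E,\ldots,E)$ and $\rho(F)$, we make such choices recursively by (F3), and stop at the broken boxes. The ordinals decrease along the resulting trees, so we get the required protocols.\qed

Each Borel equivalence relation on a nonempty space is bireducible with one on $2^\omega$. So Lemmas \ref{univ} and \ref{rank} have the following consequence.

\begin{cor}\label{bounded} A family $\cal E$ of Borel equivalence relations is $\leq_B$-bounded by a Borel equivalence relation if and only if there is $\rho<\omega_1$ such that $(X,E,\neg E)$ has rank at most $\rho$ for each $E\in{\cal E}$.\end{cor}

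\noindent{\bf Proof of Theorem \ref{effective}.} Let $F_0$ be the given relation, which we may take on $2^\omega$. We put $F_{n+1}:=H_{\rho(F_n)}$, and define $F\geq_BF_0$ on $\omega\times\omega\times2^\omega$ by
$$(m,n,y)~F~(m',n',y')\Leftrightarrow m=m'\wedge n=n'\wedge y~F_n~y'.$$
We choose $p$ such that the sequence $(F_n)$ is $\Bor(p)$ and $\sup_n\rho(F_n)<\omega_1^p$. We work relative to some $q\geq_Tp$. Let $f$ be an $F$-coloring of a $\Ana$ quotient graph $(X,E,G)$.

Call $(D,n,g)$ {\it good} if $D$ is an $E$-invariant $\Bor$ set, $g:X\to2^\omega$ is $\Bor$, and $(g\times g)^{-1}(F_n)$ separates $E\cap D^2$ from $G\cap D^2$. This is $\Ca$ in the codes. We claim that the sets $D$ in good triples cover $X$.

Otherwise, the remainder is a nonempty $\Ana$ set. It has a nonempty $\Ana$ subset $V$ in which one of the invariant Borel sets $X':=f^{-1}(\{(m,n)\}\times2^\omega)$ is comeager. Then $X'$ is comeager in $W:=[V]_E$. Indeed, if $X'$ were meager in a nonempty $\Ana$ set $V'\subseteq W$, then (F1) would give a pair in $E\cap(V\times V')$ with its first point in $X'$ and its second point outside $X'$.

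By (F1) again, the last coordinate of $f$ is a generic $F_n$-coloring of the $\Ana$ quotient graph
$$\big(X,~(E\cap W^2)\cup\Delta(X),~G\cap W^2\big).$$
By Lemmas \ref{rank} and \ref{univ}, this quotient graph has a $\Bor$ $F_{n+1}$-coloring $g$. Lemma \ref{refl} gives $D\supseteq W$ such that $(D,n+1,g)$ is good. This contradicts the choice of $V$, and proves the claim.

By (F3), there is a $\Bor$ sequence $(D_m,n_m,g_m)_m$ of good triples with $X=\bigcup_mD_m$. We send $x$ to $\big(m,n_m,g_m(x)\big)$, where $m$ is least with $x\in D_m$. This is a $\Bor$ $F$-coloring.

Finally, the quotient graph coded by a real $t$ has an $F$-coloring exactly when it has a $\Bor(p,t)$ one. This is a $\Ca(p)$ condition on $t$, by Kleene's theorem on restricted quantification (see 4D.3 in [Mo]). The statement about reducibility is the case $G=\neg E$.\qed

\section{References}

\noindent[A-K]\ \ S. Adams and A. S. Kechris, Linear algebraic groups and countable Borel equivalence relations, {\it J. Amer. Math. Soc.} 13 (2000), 909-943

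\noindent[C-M-S-V]\ \ R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, Minimal definable graphs of definable chromatic number at least three, {\it Forum Math. Sigma} 9 (2021), e7

\noindent[C-L-M]\ \ J. D. Clemens, D. Lecomte and B. D. Miller, Dichotomy theorems for families of non-cofinal essential complexity, {\it Adv. Math.} 304 (2017), 285-299

\noindent[D-J-K]\ \ R. Dougherty, S. Jackson and A. S. Kechris, The structure of hyperfinite Borel equivalence relations, {\it Trans. Amer. Math. Soc.} 341 (1994), 193-225

\noindent[F-S-V]\ \ J. Frisch, F. Shinko and Z. Vidny\'anszky, Hyper-hyperfiniteness and complexity, arXiv:2409.16445

\noindent[G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554

\noindent[H-K-Lo]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, A Glimm-Effros dichotomy for Borel equivalence relations, {\it J. Amer. Math. Soc.} 3 (1990), 903-928

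\noindent[H-M-S]\ \ L. A. Harrington, D. Marker and S. Shelah, Borel orderings, {\it Trans. Amer. Math. Soc.} 310 (1988), 293-302

\noindent[Hj-K]\ \ G. Hjorth and A. S. Kechris, Rigidity theorems for actions of product groups and countable Borel equivalence relations, {\it Mem. Amer. Math. Soc.} 177, 833 (2005)

\noindent[Ka-W]\ \ M. Karchmer and A. Wigderson, Monotone circuits for connectivity require super-logarithmic depth, {\it SIAM J. Discrete Math.} 3 (1990), 255-265

\noindent[K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent[K-Lo]\ \ A. S. Kechris and A. Louveau, The classification of hypersmooth Borel equivalence relations, {\it J. Amer. Math. Soc.} 10 (1997), 215-242

\noindent[K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent[L1]\ \ D. Lecomte, On minimal non potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241-262

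\noindent[L2]\ \ D. Lecomte, How can we recognize potentially $\bP^0_\xi$ subsets of the plane?, {\it J. Math. Log.} 9 (2009), 39-62

\noindent[L3]\ \ D. Lecomte, A separation result for countable unions of Borel rectangles, arXiv:1708.00642

\noindent[L-Z]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), 2345-2373

\noindent[Lo]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent[Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory}, North-Holland, 1980

\noindent[S]\ \ J. H. Silver, Counting the number of equivalence classes of Borel and coanalytic equivalence relations, {\it Ann. Math. Logic} 18 (1980), 1-28

\noindent[Th]\ \ R. Thornton, $\Bor$ effectivization in Borel combinatorics, arXiv:2105.04063

\noindent[T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\it Invent. Math.} 226 (2021), 225-249

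\noindent[W]\ \ R. Wang, No Borel upper bound for the $F_\sigma$ equivalence relations, arXiv:2611.02531

\end{document}
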